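\documentclass[oneside,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fl}[2]{\lfloor #1\rfloor_{#2}}

\begin{document}

\title[Ergodic measures on self-similar sets]{An elementary proof of the
dimension formula for ergodic measures on self-similar sets with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jordan and Rapaport proved that, for an exponentially separated system of
similarities of $\R$, the projection of an ergodic measure with entropy $h$
and Lyapunov exponent $\chi$ has dimension $\min\{1,\frac{h}{-\chi}\}$. We
give a short direct proof, which needs only exact dimensionality and basic
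information theory. It does not use $L^q$ dimensions, inverse theorems, or
the corresponding result for Bernoulli measures.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Under the open set condition of \cite{Hu}, the dimension of a self-similar
measure is its entropy divided by the modulus of its Lyapunov exponent.
Hochman \cite{Ho} showed that on the line this formula, truncated at $1$,
survives heavy overlaps provided that the system is exponentially separated.
His tool was an inverse theorem for the entropy of convolutions. Kittle and
Kogler \cite{KK1} later replaced the inverse theorem by a summation of
variances, and the separation assumption has now been weakened to the absence
of exact overlaps, in \cite{Op} and \cite{KK2}. All of these results concern
projections of Bernoulli measures, and their proofs use the independence of
the digits.

The formula for arbitrary ergodic measures is due to Jordan and Rapaport
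\cite{JR}, and theirs is the only proof known to us. They compare the ergodic
measure with a Bernoulli measure on long blocks, to which they apply
Shmerkin's theorem on $L^q$ dimensions \cite{Sh}. That theorem rests on an
inverse theorem for $L^q$ norms, and through it on the asymmetric
Balog--Szemer\'edi--Gowers theorem and Bourgain's work on sets with small
sumset.

Here we prove the theorem of Jordan and Rapaport without any of this
machinery, and without auxiliary Bernoulli measures. Its place is taken by one
observation. If the projected measure has dimension less than $1$, then its
barycentre in a typical small interval hardly moves when the interval is
shifted slightly.

\subsection*{Notation}

Logarithms are to base $2$, and $B(x,\eta)=[x-\eta,x+\eta]$. Let
\[
\Phi=\{\varphi_\lambda(x)=r_\lambda x+a_\lambda\}_{\lambda\in\Lambda},
\qquad 0<|r_\lambda|<1,\quad a_\lambda\in\R,
\]
be a finite nonempty iterated function system, with attractor $K$. For a word
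$w=\lambda_1\dots\lambda_n$ put
$\varphi_w=\varphi_{\lambda_1}\circ\dots\circ\varphi_{\lambda_n}$ and
$r_w=r_{\lambda_1}\cdots r_{\lambda_n}$; the empty word gives the identity
map. On $\Omega=\Lambda^{\mathbb N}$ we have the shift $\sigma$, the cylinders
$[w]$, and the coding map $\Pi\omega=\lim_n\varphi_{\omega|_n}(0)$, where
$\omega|_n$ consists of the first $n$ letters of $\omega$. For a
$\sigma$-invariant probability measure $\mu$ the entropy is denoted by
$h_\mu$, and the Lyapunov exponent is
$\chi_\mu=\sum_\lambda\mu[\lambda]\log|r_\lambda|<0$.

\begin{definition}\label{def:sep}
The system $\Phi$ is exponentially separated if for some $c>0$ the following
holds for infinitely many $n$: any distinct $w,w'\in\Lambda^n$ with
$r_w=r_{w'}$ satisfy $|\varphi_w(0)-\varphi_{w'}(0)|\ge c^n$.
\end{definition}

We write $H$ for Shannon entropy and $I$ for mutual information. For a bounded
real random variable $Z$ and an integer $t\ge0$ set
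\[
\fl{Z}{t}=2^{-t}\lfloor 2^tZ\rfloor\quad\text{and}\quad H_t(Z)=H(\fl{Z}{t}).
\]
Besides the chain rule and the data processing inequality we use Pinsker's
inequality, in the form $\|P-Q\|_1\le2\sqrt{D(P\|Q)}$, where $D(P\|Q)$ is the
relative entropy. For all of these see \cite{CT}.

From dimension theory we take two general facts, neither of which involves
separation. If $\mu$ is invariant and ergodic then $\nu=\Pi\mu$ is exact
dimensional \cite[Theorem 2.8]{FH}. That is, there is a number
$\alpha=\dim\nu\in[0,1]$ with
\begin{equation}\label{eq:exact}
\lim_{\eta\downarrow0}\frac{\log\nu(B(x,\eta))}{\log\eta}=\alpha
\quad\text{for $\nu$-a.e. }x.
\end{equation}
As in \cite{JR}, it is this that gives meaning to the theorem below. Secondly,
for any compactly supported $\nu$ satisfying \eqref{eq:exact}, a random
variable $X$ with law $\nu$ has
\begin{equation}\label{eq:entdim}
H_t(X)=\alpha t+o(t)\quad\text{as }t\to\infty;
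\end{equation}
see \cite{Yo} or \cite{FLR}.

\subsection*{Main result and plan of the proof}

\begin{thm}[{\cite[Theorem 1.1]{JR}}]\label{thm:main}
If $\Phi$ is exponentially separated, then every ergodic $\sigma$-invariant
probability measure $\mu$ on $\Omega$ satisfies
\[
\dim\Pi\mu=\min\Big\{1,\frac{h_\mu}{-\chi_\mu}\Big\}.
\]
\end{thm}

The proof occupies Section \ref{sec:proof}. We split $X=\Pi\omega$ as $U+Y$,
where $U$ is the contribution of the first $n$ letters, and add to it an
independent error $V$ which is uniform on $[-\ell,\ell]$. Then
$\E(X\mid X+V)$ is the barycentre of $\Pi\mu$ in $B(X+V,\ell)$. A computation
of mutual information shows that, at most scales $\ell$ below $2^{n\chi_\mu}$,
\[
U=\E(X\mid X+V)-\E(Y\mid Y+V)+o(\ell).
\]
If $\dim\Pi\mu<1$ the barycentre is insensitive to the exact position of the
interval. So, once $Y$ is known, inserting a rough value of $U$ on the right
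returns a much better value on the left. Hence $U$ has almost no entropy at
these scales, and exponential separation turns this into the dimension
formula. Section \ref{sec:remarks} contains some remarks.

Several of the ingredients are borrowed. The reduction to a statement such as
Lemma \ref{lem:main} is Hochman's \cite[Theorems 1.3 and 1.4]{Ho}, and Lemmas
\ref{lem:decay} and \ref{lem:heavy} adapt his proof of uniform entropy
dimension \cite[Proposition 5.2]{Ho}. Smoothing entropy by uniform noise
follows Varj\'u \cite[Section 2.2]{Va}. In the Bernoulli case, such noise is
combined with a Pinsker-type bound in \cite{Op}, and variances in sliding
intervals appear in \cite{KK2}. Telescoping mutual information to get near
independence at many scales is a familiar device, compare \cite{Ta}, and its
link with conditional means is suggested by \cite{GSV}. We have not seen
stability of barycentres used in this way before. The supplementary material
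of \cite{KK2} lists an eight-page self-contained proof of Hochman's theorem
for Bernoulli measures, which we have not consulted.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Multiplying all the $a_\lambda$ by a small positive constant affects neither
the hypothesis nor the conclusion, so we assume that
$\operatorname{diam}K\le1$. Let $\omega$ be random with law $\mu$, and write
\[
X=\Pi\omega,\qquad\nu=\Pi\mu,\qquad\alpha=\dim\nu,\qquad
h=h_\mu,\qquad\chi=\chi_\mu .
\]
Separation will not be used until the last paragraph of the proof.

The increments of $H(\omega|_n)$ decrease to $h$, so the sequence
$e_n=H(\omega|_n)-nh$ is nondecreasing and $e_n=o(n)$. Our substitute for
independence is the resulting bound
\begin{equation}\label{eq:indep}
I\big(\omega|_k\,;(\sigma^k\omega)|_m\big)=e_k+e_m-e_{k+m}\le\min\{e_k,e_m\}.
\end{equation}

The first three lemmas are about the local geometry of $\nu$. To begin with,
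from the scale of any cylinder downwards, the mass of a ball typically decays
with exponent at least $\alpha$. For $k\ge0$ and $0<\eta<1$ set
\[
Q_{k,\eta}=\frac{\nu(B(X,\eta|r_{\omega|_k}|))}{\nu(B(X,2|r_{\omega|_k}|))}.
\]

\begin{lemma}\label{lem:decay}
For every $\epsilon>0$ we have
$\sup_k\PP\{Q_{k,\eta}>\eta^{\alpha-\epsilon}\}\to0$ as $\eta\downarrow0$.
\end{lemma}

\begin{proof}
Let $m=O(\log\eta^{-1})$ be the least integer with
$\max_\lambda|r_\lambda|^m\le\eta$, and let $G_k$ be the set of $\omega$ for
which
\begin{equation}\label{eq:good}
\mu[\omega|_{k+m}]\le\eta^{-\epsilon}\mu[\omega|_k]\,\mu[(\sigma^k\omega)|_m]
\quad\text{and}\quad
\nu(B(\Pi\sigma^k\omega,3\eta))\le\eta^{\alpha-\epsilon}.
\end{equation}
Then $\mu(G_k)\to1$ as $\eta\downarrow0$, uniformly in $k$. For the second
condition this follows from \eqref{eq:exact} and invariance. For the first,
let $\xi$ be the logarithm of
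$\mu[\omega|_{k+m}]/(\mu[\omega|_k]\mu[(\sigma^k\omega)|_m])$. We have
$\E\xi\le e_m$ by \eqref{eq:indep}, and $\E\xi^-\le\E2^{-\xi}\le1$. Thus
$\E\xi^+\le e_m+1=o(\log\eta^{-1})$, and Markov's inequality applies.

Fix $w\in\Lambda^k$ with $\mu[w]>0$, and for $y\in\R$ put
\[
\Gamma_y=\{\omega\in G_k\cap[w]\::\:|\Pi\omega-y|\le\eta|r_w|\}.
\]
Suppose that $\omega'\in\Gamma_y$. If $v\in\Lambda^m$ and $[wv]$ meets
$\Gamma_y$, then $\Pi[v]\subset B(\Pi\sigma^k\omega',3\eta)$. Summing the
first inequality in \eqref{eq:good} over these $v$, and then using the second,
we get $\mu(\Gamma_y)\le\eta^{\alpha-2\epsilon}\mu[w]$.

Let $B_w$ be the closed $|r_w|$-neighbourhood of $\varphi_w(K)$. For
$\omega\in[w]$ we have $B(X,\eta|r_w|)\subset B_w\subset B(X,2|r_w|)$, so by
Fubini's theorem
\[
\int_{G_k\cap[w]}Q_{k,\eta}\,d\mu
\le\frac1{\nu(B_w)}\int_{B_w}\mu(\Gamma_y)\,d\nu(y)
\le\eta^{\alpha-2\epsilon}\mu[w].
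\]
Summing over $w$ and using Markov's inequality gives
$\PP\{Q_{k,\eta}>\eta^{\alpha-3\epsilon}\}\le1-\mu(G_k)+\eta^\epsilon$. As
$\epsilon$ is arbitrary, the lemma follows.
\end{proof}

Since the average exponent is $\alpha$, it can now only rarely be close to $1$
when $\alpha<1$.

\begin{lemma}\label{lem:heavy}
Suppose that $\alpha<1$ and let $0<\delta<1$. Then there is an integer
$M\ge1$ such that the sets
\[
S_t=\{x\in\R\::\:\nu(B(x,2^{-t-M}))\ge\delta^{-1}2^{-M}\nu(B(x,2^{2-t}))\}
\]
satisfy $\sum_{t=0}^{N-1}\nu(\R\setminus S_t)\le\delta^2N$ for all large $N$.
\end{lemma}

\begin{proof}
Put $\epsilon=(1-\alpha)\delta^2/5$, let $M$ be large, and write
\[
D_t=\frac1M\log\frac{\nu(B(X,2^{2-t}))}{\nu(B(X,2^{-t-M}))}\ge0.
\]
Let $p_N$ be the proportion of $0\le t<N$ with $D_t<\alpha-2\epsilon$, and let
$p'_N$ be the proportion with $X\notin S_t$.

Set $\rho=\min_\lambda|r_\lambda|$ and $\eta=2^{-M}/\rho$. If $k(t)$ is the
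least $k\ge0$ with $|r_{\omega|_k}|\le2^{-t}$, then
$|r_{\omega|_{k(t)}}|>\rho2^{-t}$, and so $2^{-MD_t}\le Q_{k(t),\eta}$. Hence,
for large $M$, the inequality $D_t<\alpha-2\epsilon$ implies
$Q_{k(t),\eta}>\eta^{\alpha-\epsilon}$. There is an integer $C=C(\Phi)$ such
that $k(t)\le Ct$ and $t\mapsto k(t)$ is at most $C$ to one. By Lemma
\ref{lem:decay} we may therefore take $M$ so large that, for all $N$,
\[
\E p_N\le C^2\sup_k\PP\{Q_{k,\eta}>\eta^{\alpha-\epsilon}\}\le\epsilon.
\]

If $X\notin S_t$ then $D_t>1+M^{-1}\log\delta\ge1-2\epsilon$, again for large
$M$. It follows that
\[
\frac1N\sum_{t=0}^{N-1}D_t\ge\alpha-2\epsilon-p_N+(1-\alpha)p'_N.
\]
The sum telescopes, so by \eqref{eq:exact} the left side tends almost surely
to $\alpha(M+2)/M$, which we may assume is at most $\alpha+\epsilon$. Thus
$\limsup_N((1-\alpha)p'_N-p_N)\le3\epsilon$ almost surely. These variables are
bounded, so Fatou's lemma gives
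$\limsup_N\E p'_N\le4\epsilon/(1-\alpha)<\delta^2$, as required.
\end{proof}

Next we introduce the noise. Let $\zeta_1,\zeta_2,\dots$ be independent fair
signs, independent of $\omega$. Then
\[
V_t=\sum_{i>t}\zeta_i2^{-i}
\]
is uniform on $B(0,2^{-t})$, and $X+V_t$ has density
$2^{t-1}\nu(B(z,2^{-t}))$. Moreover $\E(X\mid X+V_t)=b_t(X+V_t)$, where
\[
b_t(z)=\frac1{\nu(B(z,2^{-t}))}\int_{B(z,2^{-t})}x\,d\nu(x)
\]
is the barycentre of $\nu$ in $B(z,2^{-t})$. We put $b_t(z)=0$ if this
interval has no mass.

\begin{lemma}\label{lem:stable}
Suppose that $\alpha<1$, and let $\delta$ and $M$ be as in Lemma
\ref{lem:heavy}. There are Borel sets $A_t\subset\R$ such that
\[
|b_t(z')-b_t(z)|\le6\delta\,2^{-t-M}
\quad\text{whenever }z\in A_t\text{ and }|z'-z|\le2^{-t-M},
\]
and $\sum_{t=0}^{N-1}\PP\{X+V_t\notin A_t\}\le6\delta N$ for all large $N$.
\end{lemma}

\begin{proof}
Write $\ell=2^{-t}$, $s=2^{-t-M}$ and $J_s(z)=B(z-\ell,s)\cup B(z+\ell,s)$,
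and let
\[
A_t=\{z\::\:\nu(J_s(z))<\delta2^{-M}\nu(B(z,\ell))\}.
\]
Let $z\in A_t$ and $|z'-z|\le s$. The intervals $B(z,\ell)$ and $B(z',\ell)$
differ only inside $J_s(z)$, so $\nu(B(z',\ell))\ge\nu(B(z,\ell))/2>0$. The
function $x\mapsto x-b_t(z)$ has $\nu$-integral zero over $B(z,\ell)$, and
modulus at most $3\ell$ on $J_s(z)$. Hence
\[
|b_t(z')-b_t(z)|\le\frac{3\ell\,\nu(J_s(z))}{\nu(B(z',\ell))}\le6\delta s.
\]

For $z\notin A_t$ we claim that the density of $X+V_t$ satisfies
\[
\frac{\nu(B(z,\ell))}{2\ell}
\le\frac{\nu(J_s(z)\setminus S_t)}{2\delta s}
+\frac{\delta\,\nu(J_{2s}(z))}{2s}.
\]
If $J_s(z)$ misses $S_t$ then the first term suffices, by the definition of
$A_t$. If $J_s(z)$ contains some $x\in S_t$ then the second term suffices,
since $B(z,\ell)\subset B(x,4\ell)$ and $B(x,s)\subset J_{2s}(z)$. Integrating
in $z$, by Fubini's theorem we obtain
\[
\PP\{X+V_t\notin A_t\}\le2\delta^{-1}\nu(\R\setminus S_t)+4\delta.
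\]
Now sum over $t$ and apply Lemma \ref{lem:heavy}.
\end{proof}

We turn to the decomposition of $X$. Fix an integer $q>|\chi|$, and for
$n\ge1$ write
\[
L=\lceil n|\chi|\rceil,\qquad N=qn,\qquad r=r_{\omega|_n},\qquad
U=\varphi_{\omega|_n}(0),\qquad Y=r\,\Pi\sigma^n\omega,
\]
so that $X=U+Y$. The ratio $r$ depends only on how often each letter occurs in
$\omega|_n$, hence $H(r)=O(\log n)$. Letting $m\to\infty$ in \eqref{eq:indep},
we find that
\begin{equation}\label{eq:UY}
I(U;Y)\le H(r)+I(\omega|_n\,;\sigma^n\omega)\le H(r)+e_n=o(n).
\end{equation}

\begin{lemma}\label{lem:info}
We have $H_L(U)=\alpha L+o(n)$. Also, uniformly in $L\le t\le2N$,
\[
I(U;Y+V_t)=o(n)\quad\text{and}\quad I(U;X+V_t)=\alpha L+o(n).
\]
\end{lemma}

\begin{proof}
Put $a=\big|L+\log|r|\big|$, so that $\E a=o(n)$ by the ergodic theorem. Given
$r$, each of $\fl{Y}{t}$ and $\fl{\Pi\sigma^n\omega}{t-L}$ determines the
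other up to $2^{a+2}$ possibilities. Since $\Pi\sigma^n\omega$ has law $\nu$
and $H(r)=o(n)$, it follows from \eqref{eq:entdim} that, uniformly in
$L\le t\le2N$,
\begin{equation}\label{eq:HY}
H_t(X)=\alpha t+o(n)\quad\text{and}\quad H_t(Y)=\alpha(t-L)+o(n).
\end{equation}
As $|H_L(U)-H_L(X)|\le H_L(Y)+O(1)$, this gives the first claim. The second
follows from \eqref{eq:UY}, because $I(U;Y+V_t)\le I(U;Y)$.

For the third, let $\mathcal H$ denote differential entropy. For
$Z\in\{X,Y\}$,
\[
\mathcal H(Z+V_t)=I(\fl{Z}{t}\,;Z+V_t)+\mathcal H(Z+V_t\mid\fl{Z}{t})
=H_t(Z)-t+O(1).
\]
Indeed $Z+V_t$ determines $\fl{Z}{t}$ up to three possibilities, while given
$\fl{Z}{t}$ it lies in an interval of length $3\cdot2^{-t}$ and has density at
most $2^{t-1}$. Given $U$, the variables $X+V_t$ and $Y+V_t$ differ by a
constant, so they have the same conditional differential entropy. Therefore
\begin{align*}
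I(U;X+V_t)-I(U;Y+V_t)&=\mathcal H(X+V_t)-\mathcal H(Y+V_t)\\
&=H_t(X)-H_t(Y)+O(1),
\end{align*}
and by \eqref{eq:HY} this is $\alpha L+o(n)$.
\end{proof}

So reducing the noise from $2^{-L}$ to $2^{-N}$ reveals almost nothing new
about $U$. We convert this into an approximate formula for $U$, whose error is
\[
\Delta_t=U-b_t(X+V_t)+\E(Y\mid Y+V_t).
\]

\begin{lemma}\label{lem:formula}
We have $\sum_{t=L}^{N-1}2^t\,\E|\Delta_t|=o(n)$.
\end{lemma}

\begin{proof}
For $Z\in\{X,Y\}$ write $f_Z(t)=I(U;Z+V_t)$ and
\[
\Delta_t^Z=\E(V_t\mid Z+V_t)-\E(V_t\mid U,Z+V_t).
\]
The first term equals $Z+V_t-\E(Z\mid Z+V_t)$. The second is the same for
$Z=X$ and $Z=Y$, since $X=U+Y$. Hence $\Delta_t=\Delta^X_t-\Delta^Y_t$, and it
is enough to prove the estimate for $\Delta_t^Z$.

Fix $j\ge1$ and put $W=V_t-V_{t+j}$. This variable is independent of
$(U,Z+V_{t+j})$, so
\[
f_Z(t+j)=I(U;Z+V_{t+j},W)=I(U;Z+V_t,W)=f_Z(t)+I(U;W\mid Z+V_t).
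\]
The last term is the mean relative entropy of the law of $W$ given $(U,Z+V_t)$
with respect to its law given $Z+V_t$. Since $|W|\le2^{-t}$ and
$|V_t-W|\le2^{-t-j}$, the inequalities of Pinsker and Jensen give
\[
2^t\,\E|\Delta^Z_t|\le2\sqrt{f_Z(t+j)-f_Z(t)}+2^{1-j}.
\]
By Lemma \ref{lem:info},
\[
\sum_{t=L}^{N-1}\big(f_Z(t+j)-f_Z(t)\big)
=\sum_{i=0}^{j-1}\big(f_Z(N+i)-f_Z(L+i)\big)=o(n).
\]
From the Cauchy--Schwarz inequality we now get
$\sum_{t=L}^{N-1}2^t\,\E|\Delta_t^Z|\le o(n)+2^{1-j}N$, and $j$ is arbitrary.
\end{proof}

Lemmas \ref{lem:stable} and \ref{lem:formula} together allow us to predict the
fine digits of $U$ from the coarser ones.

\begin{lemma}\label{lem:main}
If $\alpha<1$ then $H_N(U)\le H_L(U)+o(n)$.
\end{lemma}

\begin{proof}
Fix an integer $R\ge1$, put $\delta=2^{-R}/7$, and take $M$ and $A_t$ from
Lemma \ref{lem:stable}. For $L\le t<N$ let
\[
\widehat U_t=b_t\big(\fl{U}{t+M}+Y+V_t\big)-\E(Y\mid Y+V_t),
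\]
which is a function of $(\fl{U}{t+M},Y,V_t)$. Let $F_t$ be the event that
$|\widehat U_t-U|>2^{-t-M-R}$. The argument of $b_t$ here is within $2^{-t-M}$
of $X+V_t$. So if $X+V_t\in A_t$ and $|\Delta_t|\le\delta2^{-t-M}$, then
$|\widehat U_t-U|\le7\delta2^{-t-M}$ and $F_t$ does not occur. By Lemmas
\ref{lem:stable} and \ref{lem:formula} and Markov's inequality,
\begin{equation}\label{eq:fail}
\sum_{t=L}^{N-1}\PP(F_t)\le6\delta N+o(n).
\end{equation}

Write $g(t)=H(\fl{U}{t}\mid Y)$. Given $(\fl{U}{t+M},Y,V_t)$ there are at most
$2^R$ possible values of $\fl{U}{t+M+R}$, and at most three outside $F_t$.
Since $V_t$ is independent of $(U,Y)$, and revealing whether $F_t$ occurs
costs at most one bit,
\begin{align*}
g(t+M+R)-g(t+M)&=H\big(\fl{U}{t+M+R}\bigm|\fl{U}{t+M},Y,V_t\big)\\
&\le1+\log3+R\,\PP(F_t).
\end{align*}
Sum this over $L\le t<N$. The increments of $g$ lie in $[0,1]$, so the sum on
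the left is at least $R\,(g(N)-g(L)-M-R)$. Thus by \eqref{eq:fail},
\[
g(N)-g(L)\le(3/R+2^{-R})N+o(n).
\]
As $R$ is arbitrary, $g(N)\le g(L)+o(n)$. Finally $g(L)\le H_L(U)$, while
$H_N(U)\le g(N)+I(U;Y)=g(N)+o(n)$ by \eqref{eq:UY}.
\end{proof}

The theorem follows at once. By Lemma \ref{lem:info},
\[
\alpha|\chi|n+o(n)=H_L(U)\le H(\omega|_n)=hn+o(n),
\]
so $\alpha\le\min\{1,h/|\chi|\}$. If $\alpha=1$ there is nothing more to
prove, so suppose that $\alpha<1$. Let $c$ be as in Definition \ref{def:sep},
and choose $q$ above so that also $2^{-q}\le c$. For infinitely many $n$ the
pair $(r,\fl{U}{N})$ then determines $\omega|_n$. For these $n$, Lemmas
\ref{lem:main} and \ref{lem:info} give
\[
hn\le H(\omega|_n)\le H(r)+H_N(U)\le H_L(U)+o(n)=\alpha|\chi|n+o(n).
\]
Hence $\alpha\ge h/|\chi|$, and Theorem \ref{thm:main} is proved. \qed

\section{Consequences and remarks}\label{sec:remarks}

None of the lemmas uses separation. Thus for every $\Phi$, and every ergodic
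$\mu$ with $\dim\Pi\mu<1$, we have shown that
\[
\lim_{n\to\infty}\frac1nH_{qn}\big(\varphi_{\omega|_n}(0)\big)
=|\chi_\mu|\dim\Pi\mu\quad\text{for every integer }q>|\chi_\mu|.
\]
This is a version for ergodic measures of \cite[Theorems 1.3 and 1.4]{Ho}.

Exact overlaps can also be allowed. Suppose that the inequality in Definition
\ref{def:sep} is only required when $\varphi_w\ne\varphi_{w'}$. The last
paragraph of Section \ref{sec:proof} then applies with the map
$\varphi_{\omega|_n}$ in place of the word $\omega|_n$. It shows that the
formula of Theorem \ref{thm:main} holds with $h_\mu$ replaced by
$\lim_n\frac1nH(\varphi_{\omega|_n})$, a limit which exists by subadditivity.

Our argument only concerns typical points, so it does not recover the bounds
on the mass of every ball which follow from \cite{Sh}. We have also not
addressed the further results of \cite{JR} on convolutions and orthogonal
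projections.

\end{document}
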